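\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\title{Polynomial-Size Relaxations of the Traveling Salesman Problem\\ That Beat the Subtour LP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson showed that a semidefinite relaxation derived from the assignment formulation of the traveling salesman problem has an unbounded integrality gap. We show that a constant level of the Sherali--Adams or Lasserre hierarchy for that same formulation has a strictly smaller worst-case gap than the subtour LP, in two settings where the gap of the subtour LP is known exactly. For tours in subcubic graphs the gap drops from $4/3$ to at most $4/3-\delta$, for an absolute constant $\delta>0$. For $s$-$t$ paths in arbitrary graphs it drops from $3/2$ to at most $89/64+\eps$. These relaxations have polynomial size, and their constraints do not depend on the graph. The proofs isolate thin parts of the graph on which the relaxation is exact, and then combine local solutions through the $T$-join polytope. The same decomposition reduces the graphic $T$-tour problem to graphic TSP, with an arbitrarily small loss, even when $T$ contains a small constant fraction of the vertices.
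\end{abstract}

\section{Introduction}

In the metric traveling salesman problem (TSP) we are given a set $V$ of $n$ cities with a metric $c$, and we seek a cheapest cyclic order of the cities. In the $s$-$t$ path TSP we seek a cheapest order that begins at $s$ and ends at $t$. An instance is \emph{graphic} if $c$ is the shortest-path metric of a connected unweighted graph, and \emph{subcubic} if that graph has maximum degree at most three.

The standard lower bound is the subtour LP. Writing $\partial(S)$ for the set of pairs with exactly one element in $S$, it is
\[
\min\Big\{\sum_e c_ex_e:\ x(\partial(v))=2\ \ (v\in V),\quad x(\partial(S))\ge2\ \ (\emptyset\ne S\subsetneq V),\quad x\ge0\Big\}.
\]
Its integrality gap is at least $4/3$. It is at most $3/2-10^{-36}$ in general \cite{KKO} and at most $89/64$ on graphic instances \cite{GST}. On subcubic instances it is exactly $4/3$ \cite{MS}. The analogous LP for $s$-$t$ paths has gap exactly $3/2$ \cite{Path}, and the lower bound already holds for an unweighted even cycle with antipodal $s$ and $t$.

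The subtour LP has an extended formulation of polynomial size, and semidefinite programs (SDPs) for the TSP were proposed in the hope that another small relaxation would do better. De Klerk, Pasechnik, and Sotirov \cite{dKPS} derived one from the assignment formulation, whose variables place cities in positions. Gutekunst and Williamson showed that its integrality gap is unbounded \cite{GW1}, and later did the same for further SDPs \cite{GW2}. Cheung \cite{Cheung} showed that some fractional points of the subtour LP survive any constant number of Lov\'asz--Schrijver rounds. Lower bounds that apply to every formulation are much weaker: for graphic TSP, subexponential size rules out a gap of $1.00588$ \cite{Lower}. This leaves open whether a small relaxation can improve on the subtour LP in the worst case.

We show that one can, in both settings above where the gap is known exactly. Let $\LP_k$ be the value of the degree-$k$ Sherali--Adams relaxation of the assignment formulation. This is a linear program of size $n^{O(k)}$ in which the metric appears only in the objective. We prove:
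\begin{itemize}
\item There are constants $k$ and $\delta>0$ such that $\OPT\le(4/3-\delta)\LP_k$ for every subcubic instance of the TSP (Theorem \ref{thm:sub}).
\item For every $\eps>0$ there is a $k$ such that $\OPT\le(89/64+\eps)\LP_k$ for every graphic instance of the $s$-$t$ path TSP. The gap is also below $3/2$ for graphs whose edge lengths lie in any fixed range $[1,W]$ (Theorem \ref{thm:path}).
\end{itemize}
The same bounds hold for the Lasserre hierarchy. To our knowledge, no polynomial-size LP or SDP relaxation with constraints independent of the metric was known to beat $4/3$ or $3/2$ on these classes. We do not settle the question for arbitrary metrics, or for closed tours in arbitrary graphs, and our $\delta$ is very small.

Algorithms that beat these two gaps are known, and they are the closest earlier work. Wigal and Yoo \cite{WY} give a $17/13$-approximation for subcubic graphs. From them we take the plan of balancing a tour built from a matching against the bound of Wigal, Yoo, and Yu \cite{WYY}, as well as the observation that squares and ladders are the obstacle. Traub and Vygen \cite{TV} beat $3/2$ for graphic $s$-$t$ paths, and Traub, Vygen, and Zenklusen \cite{TVZ} reduce the path TSP to the TSP. From the latter we take the idea of proceeding in rounds, in each of which either parity is cheap to repair or a constant fraction of the instance can be solved exactly. These algorithms are analyzed against an optimal tour, using dynamic programs or matching gadgets built from the instance, so they give no bound on the gap of a fixed relaxation. The inequalities that we extract from the hierarchy are close to the local cuts of Applegate, Bixby, Chv\'atal, and Cook \cite{ABCC}.

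Section \ref{sec:hier} defines the hierarchy and proves the rounding lemma used for both theorems. Section \ref{sec:sub} treats subcubic graphs, and Section \ref{sec:path} treats paths. Section \ref{sec:cor} gives consequences for SDPs and for $T$-tours.

\section{A Hierarchy of Relaxations of the TSP}\label{sec:hier}

\subsection{Notation and Preliminaries}

Let $G=(V,E)$ be a connected simple graph with $n\ge3$ vertices and edge lengths $w_e\in[1,W]$, and let $c$ be its shortest-path metric. The graphic case is $W=1$. A \emph{tour} of $G$ is a multiset of edges that connects $V$ and has all degrees even. In an \emph{$s$-$t$ tour}, exactly $s$ and $t$ have odd degree. The minimum length of a tour, or of an $s$-$t$ tour, equals the optimum of the corresponding problem for $c$, and we denote it by $\OPT$. A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$. A tree contains a $T$-join for every even subset $T$ of its vertices.

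Let $\rho_W$ be the smallest number with the following property. Whenever a graph has lengths in $[1,W]$, and a vector $g\ge0$ on its edges has value at least $2$ on every cut, the graph has a tour of length at most $\rho_W\sum_ew_eg_e$. By the parsimonious property \cite{GB}, $\rho_W$ is the integrality gap of the subtour LP on such graphs. Thus $\rho_1\le89/64$ by \cite{GST}, and $\rho_W\le3/2-10^{-36}$ for every $W$ by \cite{KKO}.

We use two more known results.

\begin{fact}[Edmonds and Johnson \cite{EJ}]\label{fact:join}
A vector $z$ with entries in $[0,1]$, indexed by the edges of a multigraph, is a convex combination of $T$-joins if and only if
\begin{equation}\label{eq:join}
z(\partial(S)\setminus A)+\sum_{e\in A}(1-z_e)\ge1
\end{equation}
for every vertex set $S$ and every $A\subseteq\partial(S)$ with $|A|+|S\cap T|$ odd.
\end{fact}

\begin{fact}[M\"omke and Svensson \cite{MS}; Wigal, Yoo, and Yu \cite{WYY}]\label{fact:sub}
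A simple, unweighted, $2$-connected subcubic graph with $n$ vertices, $n_3$ of them of degree three, has a tour of length at most $\frac43n$, and a tour of length at most $\frac32n-\frac14n_3$.
\end{fact}

\subsection{Facts about the Hierarchy}

A pair $(v,i)\in V\times[n]$ represents placing city $v$ in position $i$. The degree-$k$ relaxation \cite{SA} has a variable $y_P$ for each set $P$ of at most $k$ pairs. We fix $y_P=0$ if two pairs of $P$ share a city or a position. The relaxation is
\begin{equation}\label{eq:LP}
\begin{array}{lll}
\min&\sum_{u,v}\sum_i c_{uv}\,y_{\{(u,i),(v,i+1)\}}&\\[3pt]
\text{subject to}&\sum_{i\in[n]}y_{P\cup\{(v,i)\}}=y_P,&|P|<k,\ v\in V\\[3pt]
&\sum_{v\in V}y_{P\cup\{(v,i)\}}=y_P,&|P|<k,\ i\in[n]\\[3pt]
&y_\emptyset=1,\quad y\ge0.&
\end{array}
\end{equation}
For the TSP, positions are read modulo $n$. For the path TSP, the objective sums over $i<n$, and we add the constraints $y_{\{(s,1)\}}=y_{\{(t,n)\}}=1$. Every order of the cities gives a $0/1$ solution of the same cost, so the optimal value $\LP_k$ is at most $\OPT$.

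Fix an optimal solution $y$. For each pair of cities let
\[
x_{uv}=\sum_i\big(y_{\{(u,i),(v,i+1)\}}+y_{\{(v,i),(u,i+1)\}}\big),
\]
so that $\LP_k=\sum_{\{u,v\}}c_{uv}x_{uv}$. The next lemma is the only property of (\ref{eq:LP}) that we need.

\begin{lm}\label{lm:walk}
Let $R$ be a nonempty set of at most $k-2$ cities, containing $s$ and $t$ in the path case. There is a random walk in the complete graph on $V$ that visits every city of $R$ exactly once, and whose expected number of steps between any two cities $u$ and $v$ is $x_{uv}$. For the TSP the walk is closed and has $n$ steps. For the path TSP it goes from $s$ to $t$.
\end{lm}

\begin{proof}
By the first family of constraints, the values $y_P$ sum to $1$ over the assignments $P$ of positions to the cities of $R$. Choose $P$ with probability $y_P$, and put
\[
p_i(u)=y_{P\cup\{(u,i)\}}/y_P,\qquad p_i(u,v)=y_{P\cup\{(u,i),(v,i+1)\}}/y_P.
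\]
By the second family, $p_i(\cdot,\cdot)$ is a probability distribution with marginals $p_i(\cdot)$ and $p_{i+1}(\cdot)$. For $r\in R$, the value $p_i(r)$ is $1$ if $(r,i)\in P$, and is $0$ otherwise.

Start at a city of $R$ in its assigned position, taking $s$ in the path case. From city $u$ in position $i$, move to city $v$ in position $i+1$ with probability $p_i(u,v)/p_i(u)$. Take $n$ steps, or $n-1$ in the path case. By induction, the step from position $i$ has distribution $p_i(\cdot,\cdot)$. Hence each city of $R$ appears in its assigned position and nowhere else, and the walk ends where it should. Averaging over $P$ gives the expected step counts.
\end{proof}

Taking $R=V$ shows that $\LP_k=\OPT$ when $n\le k-2$. For the TSP, taking $|R|\le2$ shows that $x$ is feasible for the subtour LP whenever $k\ge4$.

Now fix a shortest path in $G$ for each pair of cities. Let $g_e$ be the sum of $x_{uv}$ over the pairs whose path contains the edge $e$, so that $\sum_ew_eg_e=\LP_k$. Replacing each step of the walk in Lemma \ref{lm:walk} by its path gives a walk in $G$, which we call the \emph{expanded walk}. It traverses $e$ exactly $g_e$ times in expectation.

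In the graphic case, a step between nonadjacent cities is a \emph{jump}. We then write $g_e=x_e+j_e$, where $j_e\ge0$ is the contribution of the jumps.

\subsection{Rounding along Strands}

Suppose that $V$ is partitioned into sets called \emph{hubs} and \emph{strands}. We require that each strand induces a connected subgraph, is adjacent to exactly two hubs, and is adjacent to no other strand. We also require that $s$ and $t$ lie in hubs. For the TSP, let $s=t$ be any vertex of a hub. Let $E_0$ be the set of edges joining distinct hubs, and let $E_U$ be the set of edges with at least one end in a strand $U$.

A \emph{cover} of $U$ is a multiset of edges of $E_U$ that has even degree at every vertex of $U$ and connects every vertex of $U$ to a hub. The numbers of its edges at the two hubs have the same parity, which we call the \emph{parity} of the cover. Let $\tau_U$ be the length of a cheapest cover, let $p_U$ be its parity, and let $\tau_U+\Delta_U$ be the minimum length of a cover of the other parity. Adding a path through $U$ between the two hubs changes the parity, so
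\[
0\le\Delta_U\le W(|U|+1)\le2W|U|.
\]
A multiset of edges is \emph{balanced} if the hubs that it leaves an odd number of times are exactly the hubs containing precisely one of $s$ and $t$. For the TSP there are no such hubs. Every expanded walk is balanced.

\begin{lm}\label{lm:round}
Suppose that $W=1$ or $E_0=\emptyset$. Let $K\ge1$ and $M\ge2$ be integers such that every strand has at most $M$ vertices and $k\ge KM+4$. Then there are a random set $Z\subseteq E_0$, a random multiset $J$ of edges of $E_0$, and random covers $Q_U$ such that $Z+J+\sum_UQ_U$ is always balanced, and
\[
\Pr[e\in Z]=x_e,\qquad \E[J_e]\le j_e+\frac1K,\qquad \E[w(Q_U)]\le\sum_{f\in E_U}w_fg_f+\frac{2W|U|}{K}
\]
for all $e\in E_0$ and all strands $U$. Here $J_e$ is the multiplicity of $e$ in $J$.
\end{lm}

\begin{proof}
Call the edges of $E_0$ and the strands \emph{items}. Each item joins two hubs. Put $q_e=j_e$ for $e\in E_0$. For a strand put
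\[
q_U=\Big(\sum_{f\in E_U}w_fg_f-\tau_U\Big)\Big/\Delta_U,
\]
or $q_U=1$ if $\Delta_U=0$. An expanded walk that visits all of $U\cup\{s,t\}$ restricts on $E_U$ to a cover. Lemma \ref{lm:walk} therefore gives $\sum_{f\in E_U}w_fg_f\ge\tau_U$, and so $q_U\ge0$.

Build a multigraph whose vertices are the hubs, together with a vector $z$ on its edges. For each $e\in E_0$ it has an \emph{ordinary} edge with value $x_e$, which is at most $1$ by Lemma \ref{lm:walk}. For each item $a$ it has two parallel \emph{switch} edges, each with value $\frac12\min\{1,q_a+1/K\}$. Let $T$ be the set of hubs at which the union of the cheapest covers violates the balance condition.

We verify (\ref{eq:join}) for a set $S$ of hubs and a set $A$ with $|A|+|S\cap T|$ odd. If $A$ contains a switch edge, then that edge and its twin together contribute at least $1$. So assume that $A$ consists of ordinary edges. If at least $K$ items cross $S$, or if a crossing item has $q_a+1/K\ge1$, then the switch edges again contribute at least $1$.

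In the remaining case, let $R$ consist of $s$, $t$, the ends of the crossing edges of $E_0$, and the vertices of the crossing strands. Then $|R|\le k-2$, and we take the walk of Lemma \ref{lm:walk}. For a crossing edge $e$, let $\xi_e\in\{0,1\}$ be the number of steps between its ends, and let $\zeta_e$ be the number of jumps whose path contains $e$. For a crossing strand $U$, write the length of the expanded walk in $E_U$ as $\tau_U+\lambda_U\Delta_U$. Then $\lambda_U\ge0$, and $\lambda_U\ge1$ unless the resulting cover has parity $p_U$. We claim that, with all sums taken over crossing items,
\begin{equation}\label{eq:local}
\sum_{e\in A}(1-\xi_e)+\sum_{e\notin A}\xi_e+\sum_e\zeta_e+\sum_U\lambda_U\ge1.
\end{equation}
All terms are nonnegative. If (\ref{eq:local}) failed, the expanded walk would use each edge of $A$ once, use no other crossing edge of $E_0$, and have parity $p_U$ on each crossing strand. Let $\sigma\in\{0,1\}$ indicate whether $S$ separates $s$ from $t$. Since the walk is balanced, $|A|+\sum_Up_U\equiv\sigma\pmod2$. By the definition of $T$, we also have $|S\cap T|\equiv\sigma+\sum_Up_U\pmod2$. Then $|A|+|S\cap T|$ would be even, a contradiction.

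The expectations of $\xi_e$, $\zeta_e$, and $\lambda_U$ are $x_e$, $q_e$, and $q_U$. Taking expectations in (\ref{eq:local}) thus proves (\ref{eq:join}).

By Fact \ref{fact:join} there is a random $T$-join with marginals $z$. Let $Z$ be its set of ordinary edges, and let $J_e$ be the number of switch edges of $e$ that it contains. Let $Q_U$ be a cheapest cover of parity $1-p_U$ if the join contains exactly one switch edge of $U$, and a cheapest cover of parity $p_U$ otherwise. The result is balanced by the choice of $T$. Finally, $\E[w(Q_U)]\le\tau_U+\Delta_U(q_U+1/K)$, which gives the last bound.
\end{proof}

\section{The Integrality Gap on Subcubic Graphs}\label{sec:sub}

\begin{thm}\label{thm:sub}
There are absolute constants $k$ and $\delta>0$ such that, for the TSP on every connected unweighted subcubic graph,
\[
\OPT\le\Big(\frac43-\delta\Big)\LP_k.
\]
\end{thm}

Call a vertex \emph{cubic} if it has degree three in $G$. Let $n_3(S)$ be the number of cubic vertices in a set $S$, and let $n_3=n_3(V)$. In the main case, Fact \ref{fact:sub} gives a tour of length about $\frac32n-\frac14n_3$, and Lemma \ref{lm:round} will give one of length about $n+\frac12n_3$. The smaller of these is at most $\frac43n$. The second bound can be tight only if the rounded solution consists mostly of cycles with exactly four cubic vertices. We rule this out by comparing two independent roundings.

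Fix $r=4000$ and $M=80r$. Let $\eta\in(0,1/2)$ be a small constant, to be chosen at the end, and let $K=\lceil1/\eta\rceil$ and $k\ge KM+4$. The constants hidden in $O(\cdot)$ are absolute, and in particular do not depend on $\eta$. Write $L=\LP_k$, and note that $L\ge n$. By increasing $k$ we may assume that $n$ is as large as we like. We may also assume that $G$ is not Hamiltonian.

\subsection{Reducing to Solutions with Few Jumps}

Suppose that $G$ has $b$ bridges. Since $G$ is subcubic, deleting them leaves isolated vertices and $2$-connected pieces. Let $n'$ be the total number of vertices in these pieces. Every bridge is a cut of $G$, and so is the set of edges of a piece at any one of its vertices. As $g$ has value at least $2$ on every cut, $L\ge n'+2b$.

If $n'\le(1-\eta)L$, we double the bridges and use the first bound of Fact \ref{fact:sub} in each piece. This gives
\begin{equation}\label{eq:easy}
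\OPT\le\tfrac43n'+2b\le L+\tfrac13n'\le\Big(\frac43-\frac\eta3\Big)L.
\end{equation}
From now on we assume that $n'>(1-\eta)L$. Then both $L-n$ and $b$ are $O(\eta n)$. At most $2b$ cubic vertices are incident with a bridge, so the second bound of Fact \ref{fact:sub} gives
\begin{equation}\label{eq:wyy}
\OPT\le\tfrac32n-\tfrac14n_3+O(\eta n).
\end{equation}

Let $\mu(v)$ be the sum of $x_{uv}$ over the cities $u$ not adjacent to $v$, and let $\mu(S)=\sum_{v\in S}\mu(v)$. The entries of $x$ sum to $n$, so $L-n=\sum_{\{u,v\}}(c_{uv}-1)x_{uv}$. Every jump has length at least $2$, and hence
\begin{equation}\label{eq:jumps}
\mu(V)\le\sum_{e\in E}j_e\le2(L-n)=O(\eta n).
\end{equation}

\subsection{A Second Tour}

A \emph{ladder} is a triple $(A,U,B)$ of disjoint vertex sets, each inducing a connected subgraph, such that
\begin{itemize}
\item $U$ has neighbors in both $A$ and $B$, and every edge leaving $U$ ends in $A\cup B$;
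\item $|U|\le M$ and $n_3(U)\ge5(|A|+|B|)$.
\end{itemize}
We call $A$ and $B$ its \emph{caps}. Fix a maximal family of vertex-disjoint ladders, and let $X$ be the set of all their vertices. Apply Lemma \ref{lm:round} with the sets $U$ as strands, and with the caps and the single vertices outside $X$ as hubs.

Let $I$ be the set of vertices outside $X$ whose degree in $Z$ is not $2$. A \emph{circuit} of $Z$ is a component of $(V,Z)$ that is a cycle avoiding $X$. A \emph{square} is a circuit with exactly four cubic vertices; it may have any number of other vertices. Let $D$ be the number of cubic vertices that lie on no square of $Z$.

\begin{cm}\label{cm:rare}
The expected size of $I$, and the expected number of circuits with at most three cubic vertices, are both $O(\eta n)$. Moreover, if $C$ is a cycle of $G-X$ with exactly four cubic vertices, then
\[
\Pr[\text{some edge of $Z$ leaves }V(C)]\ge\tfrac12-\tfrac14\mu(V(C)).
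\]
\end{cm}

\begin{proof}
Let $v\notin X$. All edges at $v$ belong to $E_0$, so $\E[\deg_Z(v)]=2-\mu(v)$. Writing $\pi_i=\Pr[\deg_Z(v)=i]$, this says that $2\pi_0+\pi_1-\pi_3=\mu(v)$. Balance makes $\deg_Z(v)+\deg_J(v)$ even, so $\pi_1+\pi_3\le\E[\deg_J(v)]$. It follows that
\[
\Pr[v\in I]\le\mu(v)+2\,\E[\deg_J(v)].
\]
Summing over $v$ and using (\ref{eq:jumps}) and $|E|\le\frac32n$, we get $\E|I|=O(\eta n)$.

For a cycle $C$ of $G-X$, let $Y$ be the number of edges of $Z$ leaving $V(C)$. Then $Y\le n_3(V(C))$. Since $V(C)\ne V$, the subtour constraint gives $\E[Y]\ge2-\mu(V(C))$. If $C$ has four cubic vertices, then $\E[Y]\le4\Pr[Y>0]$, which proves the last statement.

Suppose that $C$ has at most three cubic vertices. If $Y=3$, then $C$ contains a vertex of odd degree in $Z$. Thus $\E[Y]\le2\Pr[Y>0]+\E|I\cap V(C)|$, and
\[
\Pr[C\text{ is a circuit}]\le\Pr[Y=0]\le\tfrac12\big(\mu(V(C))+\E|I\cap V(C)|\big).
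\]
A cycle through a given vertex is determined by its first edge and by a binary choice at each cubic vertex. So each vertex lies on $O(1)$ cycles with at most three cubic vertices, and the sum of these probabilities is $O(\eta n)$.
\end{proof}

\begin{prop}\label{prop:second}
$\OPT\le n+\frac12n_3-\frac1{10}\E[D]+O(\eta n)$.
\end{prop}

\begin{proof}
Start with $Z+J+\sum_UQ_U$. By Lemma \ref{lm:round}, its expected size is at most
\[
L+(|E|+2n)/K=n+O(\eta n).
\]
All of its odd-degree vertices lie in caps, and each cap contains an even number of them. In each cap $A$, add a spanning tree, and then add a join inside that tree to make all degrees even. This takes at most $2(|A|-1)$ edges. Finally, connect the components by doubled edges, at a cost of at most $2$ per component.

Every component contains a cap, a vertex of $I$, or a circuit. The total cost charged to a cap $A$ is at most $2|A|$, so all caps together cost at most $\frac25n_3(X)$. There are exactly $(n_3-D)/4$ squares, and at most $(D-n_3(X))/5$ circuits with five or more cubic vertices. These three contributions add up to at most
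\[
\tfrac25n_3(X)+\tfrac12(n_3-D)+\tfrac25(D-n_3(X))=\tfrac12n_3-\tfrac1{10}D.
\]
By Claim \ref{cm:rare}, the remaining components cost $O(\eta n)$ in expectation.
\end{proof}

\subsection{Finding a Ladder among the Squares}

\begin{prop}\label{prop:defect}
There is an absolute constant $\gamma>0$ such that, if $n_3\ge n/2$, $\eta\le\gamma$, and $n$ is large enough, then $\E[D]\ge\gamma n$.
\end{prop}

\begin{proof}
Suppose that $\E[D]<\gamma n$. We show that, for small enough $\gamma$, there is a ladder disjoint from $X$. This contradicts the maximality of our family.

Let $Z'$ be an independent copy of $Z$, with corresponding $I'$ and $D'$. Call a square of either set \emph{crossed} if the other set has an edge leaving its vertex set. The squares of $Z$ are disjoint, so by Claim \ref{cm:rare} and (\ref{eq:jumps}) the expected number of crossed squares is at least
\begin{equation}\label{eq:crossed}
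\tfrac18(n_3-\E[D])-\tfrac14\mu(V)\ge\frac n{16}-O(\gamma n).
\end{equation}

Consider how a square $C$ of $Z$ can meet a square $C'$ of $Z'$. They share an edge at every common vertex, because $G$ is subcubic. Any shared edge extends to a shared path between two consecutive cubic vertices of $C$. So if the squares meet, they have at least two cubic vertices in common. If they have exactly two, their intersection is a single such path, and at each end of this path the edge of $G$ not in $C$ belongs to $C'$.

Call a crossed square \emph{regular} if each of its cubic vertices lies on a square of the other set, and no square of the other set contains all four. By the previous paragraph, a regular square $C$ has the following property.
\begin{quote}
$(\ast)$\quad $C$ meets exactly two squares of the other set. Each of them is crossed and meets $C$ in a path containing two cubic vertices. Every edge of $G$ incident with $V(C)$ belongs to $C$ or to one of these two squares.
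\end{quote}

Few crossed squares are irregular. At most $D'$ squares of $Z$ have a cubic vertex that lies on no square of $Z'$. Suppose instead that a crossed square $C$ of $Z$ has the same cubic vertices as a square $C'$ of $Z'$. An edge of $Z'$ leaving $V(C)$ starts at a cubic vertex, so it lies on $C'$. Its other end $u$ is then outside $X$ and has degree two in $G$. This edge is not in $Z$, so $u\in I$. Each $u\in I$ arises from at most two squares $C$. By symmetry, the number $\beta$ of irregular crossed squares satisfies
\[
\E[\beta]\le\E\big[D+D'+2|I|+2|I'|\big]=O(\gamma n).
\]

Let $\Omega$ be the graph whose nodes are the regular squares of $Z$ and $Z'$, two being adjacent if they meet. By $(\ast)$ it has maximum degree at most two. A node of degree less than two meets an irregular crossed square, and any square meets at most two squares of the other set. Hence at most $2\beta$ components of $\Omega$ are paths. If some component is a cycle, then by $(\ast)$ no edge of $G$ leaves the union of its squares. That union is then all of $V$, and the cycle is all of $\Omega$. In either case $\Omega$ has at most $2\beta+1$ components.

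By (\ref{eq:crossed}), for small $\gamma$ and large $n$ there is an outcome in which
\[
|V(\Omega)|-r(2\beta+1)\ge\frac n{40}.
\]
In this outcome $\Omega$ contains at least $n/(40r)$ disjoint induced paths with $r$ nodes each. The squares of $Z$ and $Z'$ have total size at most $2n$. So one of these paths, $C_1,\dots,C_r$, satisfies $\sum_l|V(C_l)|\le80r=M$. Choose $i\le r/4$ and $j>3r/4$ such that $C_i$ and $C_j$ have at most $320$ vertices each, and set
\[
A=V(C_i),\qquad B=V(C_j),\qquad U=\Big(\bigcup_{i<l<j}V(C_l)\Big)\setminus(A\cup B).
\]
Nonconsecutive squares of the path are disjoint, and both $C_{i+1}-A$ and $C_{j-1}-B$ are paths. So $U$ is connected and has neighbors in both $A$ and $B$. By $(\ast)$, every edge leaving $U$ ends in $A\cup B$. Finally, $|U|\le M$ and
\[
n_3(U)=2(j-i)-4\ge r-4\ge3200\ge5(|A|+|B|).
\]
Thus $(A,U,B)$ is a ladder. It avoids $X$ because squares do.
\end{proof}

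\subsection{The Integrality Gap}

\begin{proof}[Proof (of Theorem \ref{thm:sub})]
If $n'\le(1-\eta)L$, we use (\ref{eq:easy}). Otherwise, if $n_3<n/2$, Proposition \ref{prop:second} gives $\OPT\le\frac54n+O(\eta n)$. In the remaining case, add twice (\ref{eq:wyy}) to the inequality of Proposition \ref{prop:second}, and apply Proposition \ref{prop:defect}. The terms in $n_3$ cancel, leaving
\[
3\,\OPT\le4n-\frac{\gamma n}{10}+O(\eta n).
\]
Choose $\eta$ to be a sufficiently small constant multiple of $\gamma$. Since $n\le L$, all three cases give $\OPT\le(\frac43-\frac\eta3)L$.
\end{proof}

\section{The $s$-$t$ Path TSP}\label{sec:path}

For paths we need no restriction on the degrees. At a high enough level, the hierarchy does almost as well for paths as the subtour LP does for closed tours.

\begin{thm}\label{thm:path}
For all $W\ge1$ and $\eps>0$ there is a $k$ such that, for the $s$-$t$ path TSP on every connected graph with edge lengths in $[1,W]$,
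\[
\OPT\le(\rho_W+\eps)\LP_k.
\]
In particular, the gap on graphic instances is at most $89/64+\eps$, and for every fixed $W$ some constant level has gap strictly below $3/2$.
\end{thm}

\subsection{Decomposing a Graph into Hubs and Strands}

In this subsection we ignore edge lengths. We first show that a sparse set of vertices can be connected cheaply, unless the graph contains many strands. The last step of the proof is a shifting argument in the style of Baker \cite{Baker}.

\begin{lm}\label{lm:strands}
For all $\eps,\nu'\in(0,1)$ there are $\nu>0$ and $M$ with the following property. Let $H$ be a graph with at most $n$ vertices, and let $N$ be a set of at most $\nu n$ vertices that meets every component of $H$. Then we can find one of the following in polynomial time.
\begin{enumerate}
\item[(a)] A set of at most $\eps n$ edges that connects any two vertices of $N$ lying in the same component of $H$.
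\item[(b)] A set $N'\supseteq N$ with $|N'\setminus N|\le\nu'n$, and a family of components of $H-N'$ with at least $\eps n/10$ vertices in total. Each member of the family has at most $M$ vertices and is adjacent to at most two components of $H[N']$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $m=\lceil20/\eps\rceil$, and define
\[
h_0=1,\qquad h_{j+1}=\Big\lceil\frac{40(h_j+1)}{\eps\nu'}\Big\rceil,\qquad \nu=\frac{\eps}{10(h_m+1)},\qquad M=\Big\lceil\frac{20(h_m+1)}{\eps}\Big\rceil.
\]
The \emph{depth} of a vertex is its distance from $N$ in $H$. Let $H[i,j]$ be the subgraph induced by the vertices with depth between $i$ and $j$. Let $b_i$ be the number of components of $H[0,i]$ minus the number of components of $H$. This sequence starts at $b_0\le|N|$, is nonincreasing, and is eventually $0$.

We first try to achieve (a). Take a spanning forest of $H[0,0]=H[N]$. In passing from $H[0,i-1]$ to $H[0,i]$, there are $b_{i-1}-b_i$ merges of components. Each can be realized by a path of at most $2i+1$ edges between two vertices of $N$. In total we use at most
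\[
|N|+\sum_{i\ge1}(2i+1)(b_{i-1}-b_i)\le2|N|+2\sum_{i\ge0}b_i
\]
edges. If this is at most $\eps n$, we are done. So assume that $\sum_ib_i>\eps n/2-|N|$.

A \emph{crossing} of $H[i,i+h]$ is a component of it that contains a vertex of depth $i+h$. Following a shortest path toward $N$ shows that a crossing contains a path with exactly one vertex of each depth from $i$ to $i+h$. Let $\Phi(h)$ be the number of crossings of $H[i,i+h]$, summed over all $i\ge0$. Clearly $\Phi(0)\le n$.

For $h\le h'$, every crossing of $H[i,i+h']$ contains a crossing of $H[i,i+h]$, which we call a \emph{bottom}, and a crossing of $H[i+h'-h,i+h']$, which we call a \emph{top}. In particular, $\Phi$ is nonincreasing. Hence there is a $j<m$ for which $h=h_j$ and $h'=h_{j+1}$ satisfy
\begin{equation}\label{eq:stable}
\Phi(h)-\Phi(h')\le\eps n/20.
\end{equation}
At least $b_i$ components of $H[0,i]$ are not components of $H$, and each of them contains a vertex of depth $i$. So $H[i-h',i]$ has at least $b_i$ crossings for every $i\ge h'$, and
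\[
\Phi(h')\ge\sum_{i\ge h'}b_i\ge\frac{\eps n}2-(h'+1)|N|\ge\frac{2\eps n}5.
\]

We now discard four kinds of crossings from those counted by $\Phi(h')$.
\begin{itemize}
\item Those with two or more bottoms. There are at most $\eps n/20$ of them, by (\ref{eq:stable}).
\item Those with two or more tops. Again there are at most $\eps n/20$.
\item Those whose bottom and top together have more than $\nu'h'$ vertices. Each vertex lies in at most $h+1$ bottoms and $h+1$ tops, so there are at most $2(h+1)n/(\nu'h')\le\eps n/20$.
\item Those with more than $M$ vertices. Each vertex lies in at most $h'+1$ of the crossings, so there are at most $(h'+1)n/M\le\eps n/20$.
\end{itemize}
At least $\eps n/5$ crossings remain. Group them by the residue of $i$ modulo $h'+1$, and keep a largest group. Its members are vertex-disjoint, and there are at least $\eps n/(5(h'+1))$ of them. Let $N'$ consist of $N$ together with their bottoms and tops. Each kept crossing has more than $h'$ vertices and adds at most $\nu'h'$ of them to $N'$. Hence $|N'\setminus N|\le\nu'n$.

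Consider a kept crossing $C$ of $H[i,i+h']$, with bottom $A$ and top $B$. It contains a path with one vertex of each depth strictly between $i+h$ and $i+h'-h$. Let $U$ be the component of $C-(A\cup B)$ that contains this path. Then
\[
(h'+1)/2\le h'-2h-1\le|U|\le M.
\]
Every vertex of $C$ of depth $i+h'$ lies in a top, and therefore in $B$. Suppose that $U$ had a vertex of depth $i$. Follow a path in $U$ from this vertex toward depth $i+h+1$, and stop at the first vertex of depth $i+h$. The part traversed lies in a bottom of $C$, and therefore in $A$, which is impossible.

So all depths in $U$ are strictly between $i$ and $i+h'$. It follows that every edge of $H$ leaving $U$ ends in $C$, and hence in $A\cup B$. Since $A$ and $B$ are connected, the sets $U$ form the family required in (b).
\end{proof}

\begin{prop}\label{prop:decomp}
For every $\eps\in(0,1)$ there are $\nu_0>0$ and $M$ with the following property. Given a connected graph $G$ and a nonempty set $N_0$ of at most $\nu_0n$ vertices, we can find in polynomial time
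\begin{itemize}
\item a partition of $V$ into connected hubs and strands, where $E_0=\emptyset$ and every strand has at most $M$ vertices;
\item a set $N\supseteq N_0$ of at most $\eps n$ hub vertices, which meets every hub and contains every hub vertex adjacent to a strand;
\item for each hub, a tree inside it that contains its vertices of $N$, where these trees have at most $\eps n$ edges in total.
\end{itemize}
\end{prop}

\begin{proof}
Let $m=\lfloor10/\eps\rfloor+1$ and $\nu_m=\eps$. For $j=m-1,\dots,0$, apply Lemma \ref{lm:strands} with $\nu'=\nu_{j+1}/2$ to obtain constants $\nu$ and $M_j$, and set $\nu_j=\min\{\nu,\nu_{j+1}/2\}$. Let $M=\max_jM_j$.

Start with $H=G$ and $N=N_0$. At the start of round $j=0,1,\dots$ we will have $|N|\le\nu_jn$. Apply the lemma with $\nu'=\nu_{j+1}/2$. In case (a), stop. In case (b), replace $N$ by $N'$ and delete the members of the family from $H$. Every deleted set has all its neighbors in $N$. Since $G$ is connected, $N$ therefore continues to meet every component of $H$. Each occurrence of (b) deletes at least $\eps n/10$ vertices, so we stop within $m$ rounds.

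Take the components of the final graph $H$ as hubs. No vertex of $N$ is ever deleted, so each deleted set is adjacent to at most two hubs. If it is adjacent to only one, add it to that hub. Otherwise make it a strand. The edge set from (a) contains the required trees.
\end{proof}

\subsection{The Integrality Gap}

\begin{proof}[Proof (of Theorem \ref{thm:path})]
Let $\eps\in(0,1)$, take $\nu_0$ and $M$ from Proposition \ref{prop:decomp}, and let $K=\lceil1/\eps\rceil$. Choose $k\ge\max\{KM+4,\,2/\nu_0+2\}$. If $n<2/\nu_0$, then $\LP_k=\OPT$. Otherwise apply the proposition with $N_0=\{s,t\}$.

By Lemma \ref{lm:round}, there are covers $Q_U$ whose union is balanced and whose total length is at most
\[
\sum_U\sum_{e\in E_U}w_eg_e+2W\eps n.
\]

For each hub $S$, let $G_S$ be the graph obtained from $G[S]$ by identifying the vertices of $N\cap S$. Every cut of $G_S$ has a side contained in $S\setminus N$. This side avoids $s$ and $t$, and every edge of $G$ leaving it lies in $G[S]$. An $s$-$t$ walk that visits a vertex of this side crosses the cut at least twice. By Lemma \ref{lm:walk}, $g$ therefore has value at least $2$ on every cut of $G_S$. So $G_S$ has a tour of length at most $\rho_W\sum_{e\in E(G[S])}w_eg_e$. (Loops can be dropped, and parallel edges merged into a shortest one.)

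Take the union of these tours and the covers, as a multiset of edges of $G$. The sets $E_U$ and $E(G[S])$ are pairwise disjoint, so its length is at most $\rho_W\LP_k+2W\eps n$. It connects every vertex to $N$, and every vertex outside $N$ has even degree. By balance, each hub contains an even number of vertices whose degree has the wrong parity for an $s$-$t$ tour.

In each hub, add the tree from Proposition \ref{prop:decomp}, and then add a join inside that tree to correct all parities. This takes at most $2\eps n$ edges. There are now at most $|N|\le\eps n$ components, and doubled edges connect them using at most $2\eps n$ further edges. The result is an $s$-$t$ tour. Since $\LP_k\ge n-1\ge n/2$,
\[
\OPT\le\rho_W\LP_k+6W\eps n\le(\rho_W+12W\eps)\LP_k.
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{Semidefinite Relaxations}

Level $k$ of the Lasserre hierarchy \cite{Las} for the assignment formulation has variables $y_P$ for $|P|\le2k$. It imposes the equations of (\ref{eq:LP}) and requires the matrix $(y_{P\cup P'})_{|P|,|P'|\le k}$ to be positive semidefinite. Braun et al.\ \cite{BBH} showed that this hierarchy is essentially as strong as any symmetric SDP for the TSP of comparable size. The diagonal of the matrix consists of the $y_P$ with $|P|\le k$. These are therefore nonnegative, and the value of the SDP is at least $\LP_k$.

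\begin{cor}
Level $4$ of the Lasserre hierarchy for the assignment formulation is at least as strong as the subtour LP, so its integrality gap on metric instances is below $3/2$. At suitable constant levels, its gap is at most $4/3-\delta$ for the subcubic TSP and at most $89/64+\eps$ for the graphic $s$-$t$ path TSP.
\end{cor}

The unbounded gaps of \cite{GW1,GW2} thus disappear once the relaxation records the positions of four cities at a time.

\subsection{$T$-Tours with Many Terminals}

For an even set $T\subseteq V$, a \emph{$T$-tour} is a multiset of edges that connects $V$ and whose odd-degree vertices are exactly those of $T$. Seb\H{o} and Vygen \cite{SV} give a $3/2$-approximation for the shortest $T$-tour in an unweighted graph. The reduction to the TSP in \cite{TVZ} applies to all metrics, but runs in polynomial time only for constant $|T|$. In graphs, our decomposition allows $|T|$ to be linear in $n$.

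\begin{cor}
Suppose that graphic TSP has an $\alpha$-approximation algorithm. For every $\eps>0$ there is a $\nu_0>0$ such that the graphic $T$-tour problem with $|T|\le\nu_0n$ has an $(\alpha+\eps)$-approximation algorithm. By \cite{GST}, one may take $\alpha=89/64$.
\end{cor}

\begin{proof}
We may assume that $T\ne\emptyset$. Apply Proposition \ref{prop:decomp} with $N_0=T$, and now call a multiset balanced if it leaves each hub $S$ a number of times congruent to $|S\cap T|$ modulo $2$. An optimal $T$-tour splits into a tour of each graph $G_S$ and a balanced family of covers.

Run the $\alpha$-approximation algorithm on each $G_S$. Strands have bounded size, so after contracting the two adjacent hubs we can find a cheapest cover of each parity by enumeration. A cheapest balanced family of covers is then given by a minimum-cost join in the multigraph on the hubs, where strand $U$ is an edge of cost $\Delta_U$. Such a join can be computed in polynomial time \cite{EJ}.

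The tours and covers have total length at most $\alpha\,\OPT$. As in the proof of Theorem \ref{thm:path}, at most $4\eps n\le8\eps\,\OPT$ more edges turn them into a $T$-tour. Rescaling $\eps$ gives the result.
\end{proof}

\section{Conclusion and Open Questions}

We have shown that the subtour LP is not the best polynomial-size relaxation for the subcubic TSP or for the graphic $s$-$t$ path TSP. In both cases it is beaten by a constant level of a standard hierarchy, applied to the formulation from which the SDP of \cite{dKPS} was derived.

The main open question is whether some constant level has gap below $4/3$ for all graphic instances, or for all metrics. Our proof of Theorem \ref{thm:sub} depends on the degree bound, both in Fact \ref{fact:sub} and in the way two squares can meet.

A second question is whether the level in Theorem \ref{thm:path} can be made independent of $W$. We pay for a constant number of edges at each vertex of $N$, and this is too expensive when edge lengths range over many scales.

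Finally, our levels are very large constants. It would be interesting to find the first level that beats the subtour LP, and to determine whether the gap on subcubic graphs eventually falls to the ratio $17/13$ achieved by the algorithm of \cite{WY}.

\end{document}
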